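\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ball}{{\mathcal B}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Dfin}{D_{\mathrm{fin}}}
\newcommand{\Lim}{\mathrm{Lim}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Norming Markushevich bases in preduals of JBW$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The predual of a JBW$^*$-triple is known to have a countably 1-norming Markushevich basis. We prove that it has a 1-norming one if its density is at most $\aleph_1$ or, more generally, if the triple is generated by $\aleph_1$ elements. This bound is optimal in ZFC: there is a II$_1$ factor whose predual has density $\aleph_2$ and no 1-norming Markushevich basis. There is also one whose predual has density $\aleph_\omega$ and does not embed into any space with a norming Markushevich basis. In every density we obtain a basis for which the elements with square-summable coefficients form a 1-norming subspace. Hence the unit ball of every JBW$^*$-triple is a semi-Eberlein compactum. The results extend to real JBW$^*$-triples.
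\end{abstract}

\maketitle

\section{Introduction}

This paper deals with coordinate systems in non-commutative and non-associative $L^1$ spaces. Our purpose is to determine how far the 1-Plichko property of preduals of JBW$^*$-triples can be strengthened towards the existence of a 1-norming basis.

A \emph{Markushevich basis} (\emph{M-basis}) of a Banach space $X$ is a biorthogonal system $(u_\gamma,f_\gamma)_{\gamma\in\Gamma}$ in $X\times X^*$ such that the $u_\gamma$ are linearly dense and the $f_\gamma$ separate the points of $X$. It determines three subspaces $\Dfin\subset D_2\subset D_\Sigma$ of $X^*$:
\begin{align*}
\Dfin&=\{f: f(u_\gamma)\neq0\text{ for only finitely many }\gamma\}=\spn\{f_\gamma:\gamma\in\Gamma\},\\
D_2&=\Big\{f:\sum\nolimits_\gamma|f(u_\gamma)|^2<\infty\Big\},\\
D_\Sigma&=\{f: f(u_\gamma)\neq0\text{ for only countably many }\gamma\}.
\end{align*}
A subspace $D\subset X^*$ is \emph{$r$-norming} if $\norm{u}\le r\sup\{|f(u)|:f\in D,\ \norm f\le1\}$ for all $u\in X$, and \emph{norming} if this holds for some $r$. The basis is called \emph{($r$-)norming} if $\Dfin$ is, and \emph{countably $r$-norming} if $D_\Sigma$ is $r$-norming. Spaces with a countably 1-norming M-basis are the \emph{1-Plichko} spaces.

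Bohata, Hamhalter and Kalenda showed that preduals of von Neumann algebras \cite{BHK1} and of JBW$^*$-algebras \cite{BHK2} are 1-Plichko. Together with Peralta and Pfitzner they extended this to the predual $M_*$ of any JBW$^*$-triple $M$ \cite{BHKPP}. They identified a canonical choice of $D_\Sigma$, namely the space $M_\sigma$ of elements with $\sigma$-finite range tripotent, and proved that $M_*$ is Hilbert generated when $M$ is $\sigma$-finite. Later work has treated weak compactness in these preduals \cite{HKPP}, strong M-bases \cite{Kal}, and projectional skeletons of Fourier algebras \cite{Oktay}.

Having a norming M-basis is much more restrictive than being 1-Plichko, even in density $\aleph_1$. The 1-Plichko space $C[0,\omega_1]$ has no norming M-basis \cite{AP}, and it embeds into no space which has one \cite{RS}. H\'ajek \cite{Haj}, answering a question of John and Zizler, constructed a Hilbert generated $C(K)$ space without a norming M-basis. We refer to \cite{HR} for a survey. On the other hand, Maharam's theorem and the Walsh functions give a 1-norming M-basis in every space $L^1(\mu)$. It is therefore natural to ask whether the word `countably' can be dropped from the theorem of \cite{BHKPP}. The following two theorems give the answer.

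\begin{theorem}\label{t:main}
Let $M$ be a JBW$^*$-triple.
\begin{enumerate}[$(a)$]
\item $M_*$ has an M-basis such that $D_2$ is 1-norming and $D_\Sigma=M_\sigma$. If $M$ is $\sigma$-finite, the basis can be chosen with $D_2=M$.
\item Suppose that $\dens M_*\le\aleph_1$ or, more generally, that $M$ has a weak$^*$-dense JB$^*$-subtriple of density at most $\aleph_1$. Then $M_*$ has a 1-norming M-basis with $D_\Sigma=M_\sigma$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:sharp}
For every $n\ge1$ there is a II$_1$ factor whose predual has density $\aleph_{n+1}$ and has no $r$-norming M-basis with $r<2^{n/2}$. In particular, $\aleph_1$ cannot be replaced by $\aleph_2$ in Theorem~\ref{t:main}$(b)$.

Moreover, there is a II$_1$ factor whose predual has density $\aleph_\omega$ and is not isomorphic to a subspace of any Banach space with a norming M-basis.
\end{theorem}

No axioms beyond ZFC are used. Thus the range of densities in which a 1-norming M-basis always exists is determined exactly. We do not determine the corresponding range for norming M-bases with an unspecified constant, see Remark~\ref{r:open}.

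Part $(a)$ of Theorem~\ref{t:main} is proved in Section~\ref{sec:general} by a joint Peirce decomposition. In particular, we obtain the 1-Plichko property without the Horn--Neher structure theory used in \cite{BHKPP}. Part $(b)$ is proved in Section~\ref{sec:aleph1}. Its key step is Lemma~\ref{l:extension}, which extends 1-norming subspaces in L-embedded spaces with no loss in the constant. The examples of Section~\ref{sec:examples} are built from symmetries which commute on one part of the centre and anticommute on the rest, the parts being prescribed by a colouring theorem of Todor\v{c}evi\'c. Real triples are treated in Section~\ref{sec:real}.

A compact space is \emph{semi-Eberlein} \cite{KL} if it is homeomorphic to a set $K\subset\mathbb R^\Gamma$ in which $K\cap c_0(\Gamma)$ is dense. Such spaces form a proper subclass of the Valdivia compacta. The unit ball of a 1-norming subspace is weak$^*$-dense in the dual unit ball, so evaluation on the basis from Theorem~\ref{t:main}$(a)$ gives the following.

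\begin{corollary}
The closed unit ball of every JBW$^*$-triple is semi-Eberlein in the weak$^*$ topology.\hfill$\Box$
\end{corollary}

A JB$^*$-triple is weak$^*$-dense in its bidual, which is a JBW$^*$-triple. So part $(b)$ yields the next result, whatever the density of the dual space may be.

\begin{corollary}
The dual of a JB$^*$-triple, in particular of a C$^*$-algebra, of density at most $\aleph_1$ has a 1-norming M-basis.\hfill$\Box$
\end{corollary}

\section{Notation and preliminaries}

Here we collect the known results which we use. The closed unit ball of $X$ is denoted by $\ball_X$. Statements from \cite{BHKPP} are numbered as in its arXiv version.

\subsection{JBW$^*$-triples}\label{s:triples}
Our general reference is \cite{Chu}. Let $M$ be a JBW$^*$-triple. Its triple product is separately weak$^*$-continuous \cite{BT}. We write $L(a,b)x=\{a,b,x\}$ and $Q(a,b)x=\{a,x,b\}$. For a tripotent $e$, the Peirce projections $P_k(e)$, $k=0,1,2$, are the spectral projections of $L(e,e)$ for the eigenvalues $k/2$. They are contractive and weak$^*$-continuous, and their ranges are denoted by $M_k(e)$. The tripotent is \emph{complete} if $M_0(e)=\{0\}$. Complete tripotents exist in every JBW$^*$-triple.

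Elements $a,b$ are \emph{orthogonal} if $L(a,b)=0$. If $(e_\lambda)_{\lambda\in\Lambda}$ is an orthogonal family of tripotents and $A\subset\Lambda$, then $e_A=\sum_{\lambda\in A}e_\lambda$ converges weak$^*$ to a tripotent \cite{Horn}. The operators $L(e_\lambda,e_\lambda)$ commute by the Jordan identity. Since $L(e_\lambda,e_A)=L(e_\lambda,e_\lambda)$ for $\lambda\in A$, separate weak$^*$-continuity gives
\begin{equation}\label{eq:sum}
L(e_A,e_A)x=\text{w$^*$-}\sum_{\lambda\in A}L(e_\lambda,e_\lambda)x\qquad(x\in M).
\end{equation}

A tripotent is \emph{$\sigma$-finite} if it majorizes no uncountable orthogonal family of non-zero tripotents, and $M$ is \emph{$\sigma$-finite} if all its tripotents are. Each tripotent is the sum of an orthogonal family of $\sigma$-finite ones \cite[Theorem 3.4]{ER}. The set $M_\sigma$ is the union of the spaces $M_2(e)$ over all $\sigma$-finite tripotents $e$.

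A Banach space is \emph{Hilbert generated} if some bounded operator from a Hilbert space into it has dense range. A \emph{$\Sigma$-subspace} of $X^*$ is the space of all functionals which are countably supported on a given linearly dense subset of $X$.

\begin{lemma}[\cite{BHKPP}]\label{l:known}
Let $M$ be a JBW$^*$-triple.
\begin{enumerate}[$(i)$]
\item If $e$ is a $\sigma$-finite tripotent, then $\{\varphi\circ(P_2(e)+P_1(e)):\varphi\in M_*\}$ is Hilbert generated.
\item $M_\sigma$ is a 1-norming $\Sigma$-subspace of $M$. If $D\subset M$ is a $\Sigma$-subspace and $D\cap M_\sigma$ is 1-norming, then $D=M_\sigma$.
\item Let $(e_\lambda)$ be an orthogonal family of $\sigma$-finite tripotents whose sum is complete. Then $x\in M_\sigma$ if and only if $L(e_\lambda,e_\lambda)x\ne0$ for only countably many $\lambda$.
\end{enumerate}
\end{lemma}

These are Proposition 3.2, Theorem 4.1 together with Lemma 2.5$(iii)$, and Proposition 5.3 of \cite{BHKPP}.

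A subspace $J\subset M$ is an \emph{ideal} if $\{M,M,J\}+\{M,J,M\}\subset J$. If $J$ is a weak$^*$-closed ideal, the elements orthogonal to $J$ form a weak$^*$-closed ideal $J'$, and $M=J\oplus_{\ell_\infty}J'$ \cite[Section 4]{Horn}.

Finally, a Banach space $X$ is \emph{L-embedded} if there is a projection $P$ of $X^{**}$ onto $X$ with $\norm\psi=\norm{P\psi}+\norm{\psi-P\psi}$ for all $\psi\in X^{**}$. Preduals of JBW$^*$-triples are L-embedded \cite[Proposition 3.4]{BT}.

\subsection{Some facts on Markushevich bases}
In this subsection the scalars are real or complex. The first lemma is the classical biorthogonalization procedure of Markushevich, see \cite[Chapter 1]{HMVZ}.

\begin{lemma}\label{l:mark}
Let $E\subset X$ and $G\subset X^*$ be linear subspaces of at most countable dimension, each of which separates the points of the other. Then there is an at most countable biorthogonal system whose vectors span $E$ and whose functionals span $G$.
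\end{lemma}

The next lemma is also known (compare \cite{FGHZ} and \cite[Section 3]{HR}). We include a short proof.

\begin{lemma}\label{l:hilbert}
A Hilbert generated space $X$ has an M-basis with $D_2=X^*$.
\end{lemma}

\begin{proof}
Let $T:H\to X$ have dense range, and let $(h_k)_{k\in K}$ be an orthonormal basis of the Hilbert space $H$. Being weakly compactly generated, $X$ has an M-basis $(y_j,g_j)_{j\in J}$ \cite[Theorem 6.9]{HMVZ}. Form a bipartite graph by joining $j$ to $k$ if $g_j(Th_k)\ne0$. Each $j$ has countably many neighbours by Bessel's inequality. So has each $k$, because $Th_k$ lies in the closed span of countably many $y_j$. Hence the connected components $J_i\cup K_i$ are countable.

Put $E_i=\spn\{Th_k:k\in K_i\}$ and $G_i=\spn\{g_j:j\in J_i\}$. Then $G_i$ vanishes on $E_{i'}$ for $i'\neq i$, the space $\sum_iE_i$ is dense, and $\sum_iG_i$ separates the points of $X$. Thus Lemma~\ref{l:mark} applies to each pair $E_i,G_i$, and the union of the resulting systems $(u_{i,m},f_{i,m})_{m\ge1}$ is an M-basis of $X$. After rescaling we have $u_{i,m}=Tv_{i,m}$ with $v_{i,m}\in\spn\{h_k:k\in K_i\}$ and $\norm{v_{i,m}}\le2^{-m}$. Therefore
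\[
\sum_{i}\sum_m|f(u_{i,m})|^2\le\sum_i\sum_{k\in K_i}|f(Th_k)|^2=\norm{T^*f}^2\qquad(f\in X^*).\qedhere
\]
\end{proof}

We shall also use the following immediate observation. If each summand of an $\ell_1$-sum has a 1-norming M-basis, then the union of these bases is a 1-norming M-basis of the sum.

\section{The case of general JBW$^*$-triples}\label{sec:general}

This section contains the proof of Theorem~\ref{t:main}$(a)$. We use a triple analogue of the matrix decomposition applied to von Neumann algebras in \cite{BHK1}.

Fix a complete tripotent $e\in M$ and write $e=\sum_{\lambda\in\Lambda}e_\lambda$ with orthogonal $\sigma$-finite tripotents $e_\lambda$. If $M$ is $\sigma$-finite, we take a single summand. Let $\mathcal S$ be the family of subsets of $\Lambda$ with one or two elements, and put
\[
P_{\{\lambda\}}=P_0(e-e_\lambda),\qquad P_{\{\lambda,\mu\}}=P_1(e_\lambda)P_1(e_\mu)\quad(\lambda\ne\mu).
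\]
These are weak$^*$-continuous contractive projections. For $s\in\mathcal S$ let $X_s=\{\varphi\circ P_s:\varphi\in M_*\}$. The dual of $X_s$ is canonically identified with $P_sM$.

\begin{proposition}\label{p:peirce}
With this notation the following hold.
\begin{enumerate}[$(i)$]
\item $P_sP_t=0$ for $s\ne t$, and each $X_s$ is Hilbert generated.
\item The linear span of the spaces $X_s$ is dense in $M_*$.
\item The linear span $V$ of the spaces $P_sM$ is 1-norming and is contained in $M_\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Let $F\subset\Lambda$ be finite. The space $M$ is the direct sum of the joint eigenspaces of the commuting operators $L(e_\lambda,e_\lambda)$, $\lambda\in F$, and $L(e-e_F,e-e_F)$. The entries of a joint eigenvalue belong to $\{0,\frac12,1\}$. Their sum is an eigenvalue of $L(e,e)$, so it is $\frac12$ or $1$. Hence either exactly one entry is non-zero, or exactly two are and both equal $\frac12$. For $s\subset F$, the operator $P_s$ is thus the spectral projection onto the joint eigenspaces whose non-zero entries are exactly those indexed by $s$. It follows that $P_sP_t=0$ for $s\ne t$, that
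\begin{equation}\label{eq:RF}
\sum_{s\in\mathcal S,\ s\subset F}P_s=P_0(e-e_F),
\end{equation}
and that
\begin{equation}\label{eq:supp}
(P_2(e_\lambda)+P_1(e_\lambda))P_s=P_s\quad(\lambda\in s),\qquad L(e_\mu,e_\mu)P_s=0\quad(\mu\notin s).
\end{equation}
By the first identity in \eqref{eq:supp} and Lemma~\ref{l:known}$(i)$, $X_s$ is a continuous linear image of a Hilbert generated space. So it is Hilbert generated.

$(ii)$ By the Hahn--Banach theorem it suffices to show that $x=0$ whenever $P_sx=0$ for all $s$. Fix $\lambda$ and put $y=L(e_\lambda,e_\lambda)x$. For $\mu\ne\lambda$ we have $L(e_\mu,e_\mu)y=\frac14P_{\{\lambda,\mu\}}x=0$. By \eqref{eq:sum}, $y\in M_0(e-e_\lambda)$. Consequently
\[
y=P_{\{\lambda\}}y=L(e_\lambda,e_\lambda)P_{\{\lambda\}}x=0 .
\]
As $\lambda$ was arbitrary, \eqref{eq:sum} gives $L(e,e)x=0$. Since $e$ is complete, $x=0$.

$(iii)$ Let $\varphi$ belong to the span of the $X_s$. By \eqref{eq:RF} there is a finite $F$ with $\varphi=\varphi\circ P_0(e-e_F)$, and $P_0(e-e_F)$ maps $\ball_M$ into $\ball_V$. Thus $\norm\varphi=\sup_{x\in\ball_V}|\varphi(x)|$. By $(ii)$ this equality extends to all $\varphi\in M_*$. The inclusion $V\subset M_\sigma$ follows from \eqref{eq:supp} and Lemma~\ref{l:known}$(iii)$.
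\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}$(a)$]
In each $X_s$ choose an M-basis as in Lemma~\ref{l:hilbert}, and regard its functionals as elements of $P_sM$. By Proposition~\ref{p:peirce} the union of these systems is biorthogonal and its vectors are linearly dense. A normal functional which vanishes on all its functionals vanishes on each $P_sM$, hence on $V$, and so it is zero. Thus the union is an M-basis.

An element of $P_sM$ has square-summable coefficients on the basis of $X_s$ and annihilates the other $X_t$. Hence $V\subset D_2$, and $D_2$ is 1-norming. Since $V\subset D_\Sigma\cap M_\sigma$, Lemma~\ref{l:known}$(ii)$ gives $D_\Sigma=M_\sigma$. If $\Lambda$ is a singleton, then $V=M$.
\end{proof}

\section{Preduals of JBW$^*$-triples with $\aleph_1$ generators}\label{sec:aleph1}

We shall deduce Theorem~\ref{t:main}$(b)$ from the following statement about real or complex Banach spaces.

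\begin{theorem}\label{t:Lemb}
Let $X$ be an L-embedded space with $\dens X\le\aleph_1$, and let $D\subset X^*$ be a 1-norming $\Sigma$-subspace. Then $X$ has a 1-norming M-basis whose functionals belong to $D$.
\end{theorem}

The basis will be built along a chain of separable subspaces. If one chooses 1-norming bases of the successive complements independently, the norming constant may grow at each step. The next lemma allows us to avoid this. Its first assertion is known, see \cite[Section IV.1]{HWW}. We say that a subspace $V\subset X^*$ \emph{norms} a subspace $Y\subset X$ if $\norm y=\sup_{f\in\ball_V}|f(y)|$ for all $y\in Y$.

\begin{lemma}\label{l:extension}
Let $X$ be L-embedded with L-projection $P$, and let $Y$ be the range of a contractive projection $Q$ on $X$.
\begin{enumerate}[$(i)$]
\item $P(Y^{\perp\perp})=Y$. In particular, $Y$ is L-embedded.
\item If a subspace $V\subset X^*$ norms $Y$, then $V+Y^\perp$ norms $X$.
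\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi\in X^{**}$ and $u\in X$ we have
\begin{equation}\label{eq:L}
\norm{u-\psi}=\norm{u-P\psi}+\norm{P\psi-\psi}.
\end{equation}
If $\psi\in Y^{\perp\perp}$, then $Q^{**}\psi=\psi$, and so $\norm{QP\psi-\psi}\le\norm{P\psi-\psi}$. Taking $u=QP\psi$ in \eqref{eq:L} gives $P\psi=QP\psi\in Y$. This proves $(i)$.

For any subspace $Z\subset X^*$ and $u\in X$, the Hahn--Banach theorem gives
\[
\sup_{f\in\ball_Z}|f(u)|=\dist(u,Z^\perp),
\]
where $Z^\perp\subset X^{**}$. Let $\psi\in(V+Y^\perp)^\perp=V^\perp\cap Y^{\perp\perp}$. By $(i)$, $P\psi\in Y$. Since $V$ norms $Y$,
\[
\norm{P\psi-\psi}\ge\dist(P\psi,V^\perp)=\norm{P\psi}.
\]
Now \eqref{eq:L} yields $\norm{u-\psi}\ge\norm{u-P\psi}+\norm{P\psi}\ge\norm u$ for every $u\in X$. Thus $\dist(u,(V+Y^\perp)^\perp)=\norm u$, which proves $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Lemb}]
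A 1-norming $\Sigma$-subspace is induced by a 1-projectional skeleton (\cite[Proposition 21]{Kub}, see also \cite[Section 1]{Kal}). Choose a continuous increasing $\omega_1$-chain in this skeleton whose ranges cover a dense subset of $X$. This gives contractive projections $(Q_\alpha)_{\alpha<\omega_1}$ with separable ranges $X_\alpha$ such that
\begin{itemize}
\item $Q_0=0$ and $Q_\alpha Q_\beta=Q_\beta Q_\alpha=Q_\alpha$ for $\alpha\le\beta$;
\item $Q_\alpha^*X^*\subset D$;
\item $X_\xi=\overline{\bigcup_{\alpha<\xi}X_\alpha}$ for limit ordinals $\xi\le\omega_1$, where $X_{\omega_1}=X$.
\end{itemize}
Put $R_\alpha=Q_{\alpha+1}-Q_\alpha$. We construct subspaces $G_\alpha\subset R_\alpha^*X^*$ of at most countable dimension such that
\begin{equation}\label{eq:ind}
V_\alpha:=\sum_{\beta<\alpha}G_\beta\quad\text{norms }X_\alpha\qquad(\alpha\le\omega_1).
\end{equation}
This is trivial for $\alpha=0$, and it passes to limit ordinals by density.

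Suppose that \eqref{eq:ind} holds for some $\alpha<\omega_1$. By Lemma~\ref{l:extension}, $V_\alpha+X_\alpha^\perp$ norms $X$. As $X_{\alpha+1}$ is separable, there are $v_k\in V_\alpha$ and $g_k\in X_\alpha^\perp$, $k\in\mathbb N$, with $\norm{v_k+g_k}\le1$ and
\[
\norm y=\sup_k|(v_k+g_k)(y)|\qquad(y\in X_{\alpha+1}).
\]
We have $Q_{\alpha+1}^*v_k=v_k$ and $Q_\alpha^*g_k=0$. Therefore
\[
Q_{\alpha+1}^*(v_k+g_k)=v_k+R_\alpha^*g_k .
\]
This functional has norm at most one and agrees with $v_k+g_k$ on $X_{\alpha+1}$. Hence $G_\alpha=\spn\{R_\alpha^*g_k:k\in\mathbb N\}$ gives \eqref{eq:ind} for $\alpha+1$.

The space $V_\alpha$ vanishes on $R_\alpha X$, while $V_\alpha+G_\alpha$ norms it. So $G_\alpha$ separates the points of $R_\alpha X$. Let $E_\alpha$ be a dense subspace of $R_\alpha X$ of at most countable dimension. It separates the points of $G_\alpha$, because $G_\alpha\subset R_\alpha^*X^*$. Apply Lemma~\ref{l:mark} to each pair $E_\alpha,G_\alpha$. The union of the resulting systems is biorthogonal, since $R_\alpha R_\beta=0$ for $\alpha\neq\beta$. By transfinite induction, the closed span of its vectors contains every $X_\alpha$. Its functionals span the 1-norming space $V_{\omega_1}\subset D$.
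\end{proof}

To pass from small preduals to small generating sets we use a decomposition into ideals.

\begin{lemma}\label{l:ideals}
Let $M$ be a JBW$^*$-triple with a weak$^*$-dense JB$^*$-subtriple $E$ of density at most $\aleph_1$. Then $M$ is the $\ell_\infty$-sum of weak$^*$-closed ideals $M_j$ with $\dens(M_j)_*\le\aleph_1$.
\end{lemma}

\begin{proof}
Take a maximal family $(M_j)$ of mutually orthogonal non-zero weak$^*$-closed ideals with $\dens(M_j)_*\le\aleph_1$. Its weak$^*$-closed span $K$ is an ideal, and it is the $\ell_\infty$-sum of the $M_j$. Suppose that $K\ne M$, and choose a non-zero $\varphi\in M_*$ vanishing on $K$. Let $Z$ be the smallest closed subspace of $M_*$ which contains $\varphi$ and is invariant under the maps
\[
\psi\mapsto\psi\circ L(a,b),\qquad\psi\mapsto\overline{\psi\circ Q(a,b)}\qquad(a,b\in E).
\]
Then $\dens Z\le\aleph_1$. The weak$^*$-closed subspace $J=Z^\perp$ satisfies $\{E,E,J\}+\{E,J,E\}\subset J$, so it is an ideal by separate weak$^*$-continuity. Moreover $K\subset J$, because the normal functionals vanishing on the ideal $K$ are invariant under the above maps. The complementary ideal $J'$ is therefore orthogonal to $K$, and its predual is isometric to $Z\ne\{0\}$. This contradicts maximality.
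\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}$(b)$]
If $\dens M_*\le\aleph_1$, then $M$ has a weak$^*$-dense subset of cardinality at most $\aleph_1$. So in either case Lemma~\ref{l:ideals} applies, and $M_*$ is the $\ell_1$-sum of the spaces $(M_j)_*$. By Theorem~\ref{t:Lemb} and Lemma~\ref{l:known}$(ii)$, each $(M_j)_*$ has a 1-norming M-basis with functionals in $(M_j)_\sigma$. The union of these bases is a 1-norming M-basis of $M_*$. Since $(M_j)_\sigma\subset M_\sigma$ \cite[Lemma 4.9]{BHKPP}, we have $\Dfin\subset D_\Sigma\cap M_\sigma$. Lemma~\ref{l:known}$(ii)$ gives $D_\Sigma=M_\sigma$.
\end{proof}

For triples of type I the classical argument for $L^1(\mu)$ works in every density. The obstruction found in the next section is thus confined to the continuous part.

\begin{proposition}
The predual of a JBW$^*$-triple of type I has a 1-norming M-basis.
\end{proposition}

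\begin{proof}
Such a triple is an $\ell_\infty$-sum of triples $A\overline\otimes C$, where $A$ is a commutative von Neumann algebra and $C$ is a Cartan factor \cite{Horn2}. By Maharam's theorem and \cite[Proposition 4.8]{BHKPP}, its predual is an $\ell_1$-sum of spaces $L^1(\{-1,1\}^I,C_*)$, with $I$ possibly empty.

Each $C_*$ has a 1-norming M-basis $(u_i,f_i)$. For types 4--6 the space is reflexive and any M-basis will do. For types 1--3 take as $f_i$ the matrix units, antisymmetrized or symmetrized as appropriate, and as $u_i$ the corresponding matrix coefficients. This basis is 1-norming because compressions to finite corners are contractive and converge weak$^*$.

Now consider the biorthogonal system $(wu_i,wf_i)$, where $w$ runs through the Walsh functions. Its vectors are linearly dense. The functions depending on finitely many coordinates are dense in $L^1(\{-1,1\}^I,C_*)$, and each of them is normed by the functions of the same coordinates with values in the unit ball of $\spn\{f_i\}$. So the system is a 1-norming M-basis.
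\end{proof}

\section{Preduals without norming Markushevich bases}\label{sec:examples}

If $W$ is a von Neumann algebra with a faithful normal tracial state $\tau$, we identify $W_*$ with $L^1(W)$, the completion of $W$ in the norm $\norm y_1=\tau(|y|)$. Theorem~\ref{t:sharp} will be derived at the end of this section from the following quantitative statement.

\begin{proposition}\label{p:example}
There is a von Neumann algebra $W$ with a faithful normal tracial state, and there are von Neumann subalgebras $W_n$, $n\ge1$, with the following properties.
\begin{enumerate}[$(i)$]
\item $\dens L^1(W_n)=\aleph_{n+1}$ and $\dens L^1(W)=\aleph_\omega$.
\item Let $Z$ be a Banach space with an $r$-norming M-basis, and let $J:L^1(W_n)\to Z$ be a linear map with $\norm y_1\le\norm{Jy}\le C\norm y_1$ for all $y$. Then $rC\ge2^{n/2}$.
\end{enumerate}
\end{proposition}

We begin with three lemmas. Let $\Omega=\{0,1\}^{\omega_1}$ carry the product $\sigma$-algebra and the usual product probability $\mu$, and put $\A=L^\infty(\mu)$. For $\eta<\omega_1$ let $\A_\eta$ be the subalgebra of functions depending only on the coordinates below $\eta$, and let $\mathbb E_\eta$ be the conditional expectation onto it. Then $\A=\bigcup_{\eta<\omega_1}\A_\eta$, and each $\A_\eta$ is separable in the norm of $L^1(\mu)$. Denote by $\Lim$ the set of non-zero countable limit ordinals. For $\xi\in\Lim$ put
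\[
\A_{<\xi}=\bigcup_{\eta<\xi}\A_\eta .
\]
This is a linear subspace of $\A_\xi$; no closure is taken.

\begin{lemma}\label{l:sets}
For each $\xi\in\Lim$ there is a set $U_\xi\subset\Omega$ with $1_{U_\xi}\in\A_\xi$ and $\mu(U_\xi)\le\frac12$ such that $\norm{g1_{U_\xi}}_\infty=\norm g_\infty$ for all $g\in\A_{<\xi}$.
\end{lemma}

\begin{proof}
Choose ordinals $\eta_k<\xi$ increasing to $\xi$. Let $B_k$ be the set of points of $\Omega$ which vanish on the interval $[\eta_k,\eta_k+k)$, and put $U_\xi=\bigcup_{k\ge2}B_k$. Then $\mu(U_\xi)\le\sum_{k\ge2}2^{-k}=\frac12$. A function $g\in\A_{<\xi}$ is independent of $B_k$ for large $k$, and for such $k$ we have $\norm{g1_{B_k}}_\infty=\norm g_\infty$.
\end{proof}

The next lemma is a closing-off argument. Countable limit ordinals play a similar role in the results on $C[0,\omega_1]$ in \cite{AP,RS}.

\begin{lemma}\label{l:closing}
Let $Z$ be a Banach space with an M-basis $(u_\gamma,f_\gamma)_{\gamma\in\Gamma}$, and let $S:L^1(\mu)\to Z$ be a bounded operator. Then there is $\xi\in\Lim$ such that $\mathbb E_\xi S^*f\in\A_{<\xi}$ for every $f\in\Dfin$.
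\end{lemma}

\begin{proof}
For $\eta<\omega_1$ the separable set $S(\A_\eta)$ lies in the closed span of countably many $u_\gamma$. Hence $\Gamma_\eta=\{\gamma:\mathbb E_\eta S^*f_\gamma\ne0\}$ is countable. Choose $\eta_1<\eta_2<\dots<\omega_1$ such that $S^*f_\gamma\in\A_{\eta_{k+1}}$ for all $\gamma\in\Gamma_{\eta_k}$, and let $\xi=\sup_k\eta_k$. If $\gamma\in\bigcup_k\Gamma_{\eta_k}$, then $\mathbb E_\xi S^*f_\gamma=S^*f_\gamma\in\A_{<\xi}$. Otherwise $\mathbb E_{\eta_k}S^*f_\gamma=0$ for all $k$, and so $\mathbb E_\xi S^*f_\gamma=0$ by martingale convergence. The assertion follows by linearity.
\end{proof}

Todor\v{c}evi\'c \cite{Tod} proved in ZFC that $\kappa\not\to[\kappa]^2_\kappa$ whenever $\kappa$ is the successor of a regular cardinal. This means that the two-element subsets of $\kappa$ can be coloured with $\kappa$ colours so that every colour occurs inside every subset of cardinality $\kappa$. Accordingly, we fix pairwise disjoint sets $K_j$ of cardinality $\aleph_{j+1}$, $j\ge1$, and maps $c_j:[K_j]^2\to\Lim$ such that
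\begin{equation}\label{eq:colour}
c_j([H]^2)=\Lim\quad\text{whenever }H\subset K_j\text{ and }|H|=\aleph_{j+1}.
\end{equation}

\begin{lemma}\label{l:box}
For every map $\Phi:K_1\times\dots\times K_n\to\Lim$ there are $\xi\in\Lim$ and two-element sets $F_j\subset K_j$ such that $c_j(F_j)=\xi$ for $j=1,\dots,n$ and $\Phi=\xi$ on $F_1\times\dots\times F_n$.
\end{lemma}

\begin{proof}
We use induction. For $n=0$ the domain is a single point and there is nothing to prove. Let $n\ge1$. For each $a\in K_n$, the induction hypothesis applied to $\Phi(\cdot,a)$ gives a tuple $(\xi,F_1,\dots,F_{n-1})$. There are at most $\aleph_n$ such tuples. Hence one of them serves for all $a$ in a set $H\subset K_n$ of cardinality $\aleph_{n+1}$. By \eqref{eq:colour} we can choose $F_n\in[H]^2$ with $c_n(F_n)=\xi$.
\end{proof}

The algebra below is a spin system with mixed commutation and anticommutation relations, as in \cite{Biane}, except that the signs are functions on $\Omega$.

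\begin{proof}[Proof of Proposition~\ref{p:example}]
\emph{Step 1: the algebra.} Order $K=\bigcup_jK_j$ linearly. For distinct $a,b\in K$ define a $\{-1,1\}$-valued function $\varepsilon_{ab}=\varepsilon_{ba}\in\A$ by
\[
\varepsilon_{ab}=\begin{cases}
2\cdot1_{U_\xi}-1&\text{if $a,b\in K_j$ and $c_j(\{a,b\})=\xi$},\\
1&\text{if $a$ and $b$ belong to different sets $K_j$}.
\end{cases}
\]
Let $(\delta_G)$ be the canonical basis of the space $\ell_2$ indexed by the finite subsets $G$ of $K$. On $L^2(\mu)\otimes\ell_2$ let $\A$ act by multiplication in the first variable, and put
\[
s_a(h\otimes\delta_G)=\Big(\prod_{b\in G,\ b<a}\varepsilon_{ab}\Big)h\otimes\delta_{G\triangle\{a\}}\qquad(a\in K).
\]
Each $s_a$ is a unitary which commutes with $\A$ and satisfies $s_a^2=1$. If $b<a$, then replacing $G$ by $G\triangle\{b\}$ multiplies the product defining $s_a$ by $\varepsilon_{ab}$, while replacing $G$ by $G\triangle\{a\}$ does not affect the product defining $s_b$. Hence
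\begin{equation}\label{eq:rel}
s_as_b=\varepsilon_{ab}s_bs_a\qquad(a\ne b).
\end{equation}
Let $W$ be the von Neumann algebra generated by $\A$ and all $s_a$. Let $W_n$ be generated by $\A$ and the $s_a$ with $a\in K_1\cup\dots\cup K_n$.

For $G=\{a_1<\dots<a_k\}$ put $s_G=s_{a_1}\cdots s_{a_k}$. By \eqref{eq:rel}, $s_Gs_{G'}\in\A s_{G\triangle G'}$, and the elements $hs_G$, $h\in\A$, span a weak$^*$-dense $*$-subalgebra of $W$. The vector $\zeta=1\otimes\delta_\emptyset$ satisfies $hs_G\zeta=h\otimes\delta_G$. So it is cyclic, and its vector state $\tau$ satisfies
\begin{equation}\label{eq:trace}
\tau(h)=\int h\,d\mu,\qquad\tau(hs_G)=0\quad(G\ne\emptyset).
\end{equation}
If $G\neq G'$, then $\tau$ vanishes on both products of $hs_G$ and $h's_{G'}$. If $G=G'$, these two elements commute. By normality, $\tau$ is therefore a trace on $W$. It is faithful, since a cyclic trace vector is separating.

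The elements $hs_G$ are linearly dense in $L^1(W)$, and those belonging to $W_n$ are linearly dense in $L^1(W_n)$. Also $\dens L^1(\mu)=\aleph_1$, and $\norm{s_a-s_b}_1\ge\tau((s_a-s_b)s_a)=1$ for $a\ne b$. This proves $(i)$.

\smallskip
\emph{Step 2: a norm computation.} Suppose that the sets $F_j=\{a_j,b_j\}\subset K_j$, $j=1,\dots,n$, all have the same colour $\xi$. Put $p=1_{U_\xi}$, $x_j=s_{a_j}+s_{b_j}$ and $x=x_1\cdots x_n$. We claim that
\begin{equation}\label{eq:norm}
\norm{hx}_1=\int_{U_\xi}|h|\,d\mu+2^{n/2}\int_{\Omega\setminus U_\xi}|h|\,d\mu\qquad(h\in\A).
\end{equation}
Indeed, $p$ is a central projection. By \eqref{eq:rel}, $ps_{a_j}s_{b_j}$ is a self-adjoint unitary of $pW$ and $x_j^2=2+2ps_{a_j}s_{b_j}$. Hence
\[
|x_j|=p(1+s_{a_j}s_{b_j})+\sqrt2\,(1-p).
\]
The $x_j$ are commuting self-adjoint elements, so
\[
|x|=p\prod_{j=1}^n(1+s_{a_j}s_{b_j})+2^{n/2}(1-p).
\]
Since $|hx|=|h||x|$, expanding the product and using \eqref{eq:trace} gives \eqref{eq:norm}.

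\smallskip
\emph{Step 3: the lower bound.} Let $Z$ and $J$ be as in $(ii)$. For $\mathbf a=(a_1,\dots,a_n)\in K_1\times\dots\times K_n$ the formula
\[
S_{\mathbf a}h=J(hs_{a_1}\cdots s_{a_n})\qquad(h\in\A)
\]
extends to a bounded operator $S_{\mathbf a}:L^1(\mu)\to Z$. Let $\Phi(\mathbf a)\in\Lim$ be an ordinal given for this operator by Lemma~\ref{l:closing}. Choose $\xi$ and $F_1,\dots,F_n$ by Lemma~\ref{l:box}, and define $p$ and $x$ as in Step~2.

Let $f\in\Dfin$ with $\norm f\le1$, and put
\[
g=\sum_{\mathbf a\in F_1\times\dots\times F_n}\mathbb E_\xi S_{\mathbf a}^*f .
\]
Since $\Phi=\xi$ on $F_1\times\dots\times F_n$, we have $g\in\A_{<\xi}$. Moreover,
\[
\int hg\,d\mu=f(J(hx))\qquad(h\in\A_\xi).
\]
If $h\in\A_\xi$ vanishes outside $U_\xi$, then \eqref{eq:norm} gives $|\int hg\,d\mu|\le C\int|h|\,d\mu$. As $g$ and $p$ belong to $\A_\xi$, it follows that $\norm{gp}_\infty\le C$. By Lemma~\ref{l:sets}, $\norm g_\infty\le C$.

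Now consider $z=J((1-p)x)$, which does not depend on $f$. We have shown that $|f(z)|\le C\mu(\Omega\setminus U_\xi)$ for every $f$ in the unit ball of $\Dfin$. Using \eqref{eq:norm} again, we get
\[
2^{n/2}\mu(\Omega\setminus U_\xi)\le\norm z\le rC\mu(\Omega\setminus U_\xi).
\]
Since $\mu(\Omega\setminus U_\xi)\ge\frac12$, assertion $(ii)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We use a standard embedding into a factor. Let $B$ be one of the algebras $W_n$, $W$. Let $G$ be a countably infinite group whose non-trivial conjugacy classes are infinite, and let $\widetilde B$ be the crossed product of the tracial tensor power $B^{\overline\otimes G}$ by the Bernoulli shift. The Fourier coefficients of a central element have square-summable $L^2$-norms, and these norms are constant on conjugacy classes. So a central element lies in $B^{\overline\otimes G}$. It is shift invariant, and hence scalar, because the shift is mixing. Thus $\widetilde B$ is a II$_1$ factor.

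The space $L^1(\widetilde B)$ contains $L^1(B)$ isometrically and has the same density. For $B=W_n$, apply Proposition~\ref{p:example}$(ii)$ with $Z=L^1(\widetilde B)$ and $C=1$. For $B=W$, an isomorphic embedding of $L^1(\widetilde B)$ into a space with an $r$-norming M-basis would give a constant $C$ with $rC\ge2^{n/2}$ for all $n$, which is impossible.
\end{proof}

He, Tang, Xu and Zhang \cite{HTXZ} recently proved that every II$_1$ factor has an orthonormal basis consisting of self-adjoint unitaries. Such a basis yields an M-basis of the predual. Theorem~\ref{t:sharp} shows that it cannot always be chosen to be norming.

\begin{remark}\label{r:open}
We do not know whether every JBW$^*$-triple predual of density $\aleph_n$, $2\le n<\omega$, has an $r$-norming M-basis for some $r$. By Theorem~\ref{t:sharp}, a constant valid for all of them would be at least $2^{(n-1)/2}$. Nor do we know whether the exponent $2$ in Theorem~\ref{t:main}$(a)$ can be lowered.
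\end{remark}

\section{The case of real JBW$^*$-triples}\label{sec:real}

We use the following facts from \cite[Section 6]{BHKPP}. A real JBW$^*$-triple $N$ is the fixed point set of a weak$^*$-continuous conjugate-linear triple automorphism $\theta$ of period two of a JBW$^*$-triple $M$. Put $\theta^\sharp\varphi=\overline{\varphi\circ\theta}$ for $\varphi\in M_*$. Then $N_*$ is the range of the contractive real-linear projection $\frac12(I+\theta^\sharp)$ on $M_*$. Support tripotents of elements of $N_*$ belong to $N$ and are $\sigma$-finite. A tripotent of $N$ is $\sigma$-finite in $N$ if and only if it is $\sigma$-finite in $M$. Finally, $N_\sigma=N\cap M_\sigma$ is a 1-norming $\Sigma$-subspace of $N$. As in Lemma~\ref{l:known}$(ii)$, it equals every $\Sigma$-subspace with which it has a 1-norming intersection.

\begin{theorem}
Theorem~\ref{t:main} holds for real JBW$^*$-triples. The conclusions of Theorem~\ref{t:sharp} hold for the preduals of the self-adjoint parts of the factors constructed there.
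\end{theorem}

\begin{proof}
For part $(a)$, take a maximal orthogonal family $(e_\lambda)$ of non-zero $\sigma$-finite tripotents of $N$, and let $e\in N$ be its sum. We check that $e$ is complete in $M$. Otherwise, since $P_0(e)$ commutes with $\theta$, there is a norm-one $\varphi\in N_*$ with $\varphi=\varphi\circ P_0(e)$. It takes the value $1$ at a tripotent $u\in M_0(e)$. Its support tripotent is majorized by $u$, and hence is orthogonal to $e$. This contradicts maximality. If $N$ is $\sigma$-finite, we replace the family by $\{e\}$.

For this family the projections $P_s$ of Section~\ref{sec:general} commute with $\theta$. Applying $\frac12(I+\theta^\sharp)$ and $\frac12(I+\theta)$, we see that Proposition~\ref{p:peirce} holds for the real spaces $X_s\cap N_*$ and $P_sN$. The proof of Theorem~\ref{t:main}$(a)$ now applies to them.

For part $(b)$, let $E_0$ be a weak$^*$-dense real subtriple of $N$ of density at most $\aleph_1$. Run the proof of Lemma~\ref{l:ideals} with $E=E_0+iE_0$, with a maximal family of $\theta$-invariant ideals, and with $\varphi\in N_*$. Then $Z$ is $\theta^\sharp$-invariant, so $J$ and $J'$ are $\theta$-invariant. Thus $N$ is an $\ell_\infty$-sum of real JBW$^*$-triples whose preduals have density at most $\aleph_1$. These preduals are L-embedded by Lemma~\ref{l:extension}$(i)$, so Theorem~\ref{t:Lemb} applies and we conclude as in the complex case.

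For the last assertion, note that $hs_{a_1}\cdots s_{a_n}$ is self-adjoint when $h$ is real-valued and $a_j\in K_j$. Step~3 of the proof of Proposition~\ref{p:example} therefore works with the real space $L^1(\mu)$ and the self-adjoint part of $L^1(W_n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} G. Alexandrov, A. Plichko, Connection between strong and norming Markushevich bases in nonseparable Banach spaces, \emph{Mathematika} 53 (2006), 321--328.

\bibitem{BT} T. Barton, R.M. Timoney, Weak$^*$-continuity of Jordan triple products and its applications, \emph{Math. Scand.} 59 (1986), 177--191.

\bibitem{Biane} P. Biane, Free hypercontractivity, \emph{Comm. Math. Phys.} 184 (1997), 457--474.

\bibitem{BHK1} M. Bohata, J. Hamhalter, O.F.K. Kalenda, On Markushevich bases in preduals of von Neumann algebras, \emph{Israel J. Math.} 214 (2016), 867--884.

\bibitem{BHK2} M. Bohata, J. Hamhalter, O.F.K. Kalenda, Decompositions of preduals of JBW and JBW$^*$ algebras, \emph{J. Math. Anal. Appl.} 446 (2017), 18--37.

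\bibitem{BHKPP} M. Bohata, J. Hamhalter, O.F.K. Kalenda, A.M. Peralta, H. Pfitzner, Preduals of JBW$^*$-triples are 1-Plichko spaces, \emph{Q. J. Math.} 69 (2018), 655--680; arXiv:1609.00274.

\bibitem{Chu} C.-H. Chu, \emph{Jordan Structures in Geometry and Analysis}, Cambridge University Press, 2012.

\bibitem{ER} C.M. Edwards, G.T. R\"uttimann, Exposed faces of the unit ball in a JBW$^*$-triple, \emph{Math. Scand.} 82 (1998), 287--304.

\bibitem{FGHZ} M. Fabian, G. Godefroy, P. H\'ajek, V. Zizler, Hilbert-generated spaces, \emph{J. Funct. Anal.} 200 (2003), 301--323.

\bibitem{Haj} P. H\'ajek, Hilbert generated Banach spaces need not have a norming Markushevich basis, \emph{Adv. Math.} 351 (2019), 702--717.

\bibitem{HMVZ} P. H\'ajek, V. Montesinos, J. Vanderwerff, V. Zizler, \emph{Biorthogonal Systems in Banach Spaces}, Springer, 2008.

\bibitem{HR} P. H\'ajek, T. Russo, Norming Markushevich bases: recent results and open problems, arXiv:2402.18442.

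\bibitem{HKPP} J. Hamhalter, O.F.K. Kalenda, A.M. Peralta, H. Pfitzner, Measures of weak non-compactness in preduals of von Neumann algebras and JBW$^*$-triples, \emph{J. Funct. Anal.} 278 (2020), 108300.

\bibitem{HWW} P. Harmand, D. Werner, W. Werner, \emph{M-ideals in Banach Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{HTXZ} Y. He, Q. Tang, Z. Xu, T. Zhang, The solution to Kadison's problem on orthonormal bases of unitaries for type II$_1$ factors, arXiv:2608.18405.

\bibitem{Horn} G. Horn, Characterization of the predual and ideal structure of a JBW$^*$-triple, \emph{Math. Scand.} 61 (1987), 117--133.

\bibitem{Horn2} G. Horn, Classification of JBW$^*$-triples of type I, \emph{Math. Z.} 196 (1987), 271--291.

\bibitem{Kal} O.F.K. Kalenda, Projectional skeletons and Markushevich bases, \emph{Proc. Lond. Math. Soc.} 120 (2020), 514--586.

\bibitem{Kub} W. Kubi\'s, Banach spaces with projectional skeletons, \emph{J. Math. Anal. Appl.} 350 (2009), 758--776.

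\bibitem{KL} W. Kubi\'s, A. Leiderman, Semi-Eberlein spaces, \emph{Topology Proc.} 28 (2004), 603--616.

\bibitem{Oktay} O. Oktay, Projectional skeletons of Fourier algebras, arXiv:2604.23484.

\bibitem{RS} T. Russo, J. Somaglia, Banach spaces of continuous functions without norming Markushevich bases, arXiv:2305.11737.

\bibitem{Tod} S. Todor\v{c}evi\'c, Partitioning pairs of countable ordinals, \emph{Acta Math.} 159 (1987), 261--294.

\end{thebibliography}

\end{document}
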